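\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{A short proof of local well-posedness for Camassa-Holm type equations in the critical Besov spaces $B^{1+\frac1p}_{p,1}$, $1\le p<\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ye, Yin and Guo proved that the Camassa-Holm equation is locally well-posed in $B^{1+\frac1p}_{p,1}(\R)$ for every $1\le p<\infty$, and obtained the corresponding results for the Novikov equation and the two-component Camassa-Holm system. We give a short proof of all three theorems. In Lagrangian coordinates, the nonlocal terms are inverses of small perturbations of $1\pm\partial_\xi$. A Neumann series then shows that each equation is an ordinary differential equation with a Lipschitz vector field in the critical space itself. Picard's theorem and an elementary composition lemma finish the proof. No transport estimate, compactness argument or estimate for differences of kernels is needed.
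\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem on the line for three integrable equations, each understood in its usual nonlocal form. The first is the Camassa-Holm (CH) equation \cite{ch}, a shallow water model known for its peaked solitons and breaking waves:
\begin{equation}\label{ch}
u_t+uu_x=-\partial_x(1-\partial_x^2)^{-1}\big(u^2+\tfrac12u_x^2\big).
\end{equation}
The second is its cubic relative, the Novikov equation \cite{n}:
\begin{equation}\label{nov}
u_t+u^2u_x=-(1-\partial_x^2)^{-1}\Big(\partial_x\big(u^3+\tfrac32uu_x^2\big)+\tfrac12u_x^3\Big).
\end{equation}
The third is the two-component CH system \cite{or,ci}, which adds a density $\rho$:
\begin{equation}\label{2ch}
u_t+uu_x=-\partial_x(1-\partial_x^2)^{-1}\big(u^2+\tfrac12u_x^2+\tfrac12\rho^2\big),\qquad \rho_t+u\rho_x=-u_x\rho.
\end{equation}

The Besov theory of \eqref{ch} goes back to Danchin \cite{d1,d2}, whose method reaches $B^{1+1/p}_{p,1}$ when $p\le2$. Ye, Yin and Guo \cite{yyg} treated all $p<\infty$ and all three equations. For CH this range is sharp: the equation is ill-posed in $B^{1+1/p}_{p,r}$ for $r>1$ \cite{glmy}, and in $B^1_{\infty,1}$ \cite{gyy}.

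The proof in \cite{yyg} uses a different argument for each part of well-posedness. Existence comes from transport estimates in Besov spaces and compactness. Uniqueness comes from estimates on the Lagrangian Green kernel in $W^{1,p}\cap W^{1,\infty}$. Continuous dependence comes from a splitting of $u_x$ and a stability theorem for transport equations. The recent extensions to $F^2_{1,q}(\R)$ by Zhang and Yan \cite{zy} and to the torus by Shan and Yang \cite{sy} follow the same plan.

We replace these arguments by one ordinary differential equation. Write the flow of $u$ as $y=\id+\zeta$ and put $U=u\circ y$. In the new coordinate, $\partial_x$ becomes $D_\zeta=(1+\zeta_\xi)^{-1}\partial_\xi$, and \eqref{ch} becomes
\begin{equation}\label{chode}
\zeta_t=U,\qquad U_t=\tfrac12\big[(1+D_\zeta)^{-1}-(1-D_\zeta)^{-1}\big]\big(U^2+\tfrac12(D_\zeta U)^2\big).
\end{equation}
No composition appears in \eqref{chode}. Since $B^{1/p}_{p,1}$ is an algebra, $1\pm D_\zeta$ is, for small $\zeta$, a small perturbation of the isomorphism $1\pm\partial_\xi:B^{1+1/p}_{p,1}\to B^{1/p}_{p,1}$. Hence the right-hand side is locally Lipschitz in the critical norm. Differences are never estimated in a Besov space of negative order, which is where the restriction $p\le2$ used to arise.

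The strategy of solving a fluid equation as an ODE for its flow is due to Ebin and Marsden \cite{em}. For CH it was carried out by Misio{\l}ek \cite{m} in $C^1(\mathbb T)$, by De Lellis, Kappeler and Topalov \cite{dkt} for periodic data of low regularity, and by Linares, Ponce and Sideris \cite{lps} in $H^1\cap W^{1,\infty}$. The closest work in method is that of Lee and Preston \cite{lp}, who solve the same Lagrangian system in $H^1\cap C^1(\R)$ by estimating its kernel. Inverting a conjugated differential operator is a familiar device in this literature (see \cite{k}), and Danchin and Mucha \cite{dm} used Neumann series in critical Besov algebras for the Lagrangian Navier-Stokes equations. Our contribution is the observation that these ideas apply to \eqref{ch}--\eqref{2ch} directly at the critical regularity, for all $p<\infty$.

To treat the three equations together, we consider the abstract system
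\begin{equation}\label{abs}
\left\{\begin{array}{l}
u_t+A(u)u_x=F(u,v):=\sum_{\pm}(1\pm\partial_x)^{-1}N_\pm(u,u_x,v),\\[2pt]
v_t+A(u)v_x=M(u,u_x,v),\\[2pt]
(u,v)|_{t=0}=(u_0,v_0),
\end{array}\right.
\end{equation}
where $A,N_+,N_-,M$ are real polynomials without constant term. The equations are meant in the sense of distributions, with $av_x:=(av)_x-a_xv$. Throughout, $1\le p<\infty$, functions are real-valued, and
\[
X=B^{1+\frac1p}_{p,1}(\R),\qquad Y=B^{\frac1p}_{p,1}(\R),\qquad E^p_T=C([0,T];X)\cap C^1([0,T];Y).
\]
We write $C_0$ for the continuous functions on $\R$ vanishing at infinity, and $C_0^1=\{f\in C_0:f'\in C_0\}$. Thus $X\times Y\hookrightarrow C_0^1\times C_0$.

\begin{theo}\label{main}
For every $R>0$ there is $T>0$, depending only on $R$, $p$ and the polynomials, with the following properties.
\begin{itemize}
\item[\rm(1)] Existence: if $\|u_0\|_X+\|v_0\|_Y\le R$, then \eqref{abs} has a solution $(u,v)\in E^p_T\times C([0,T];Y)$.
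\item[\rm(2)] Uniqueness: for any $T'>0$, \eqref{abs} has at most one solution in $C([0,T'];C_0^1\times C_0)$.
\item[\rm(3)] Continuous dependence: the map $(u_0,v_0)\mapsto(u,v)$ is continuous from the ball in {\rm(1)} to $E^p_T\times C([0,T];Y)$.
\end{itemize}
\end{theo}

The three main results of Ye, Yin and Guo \cite[Theorems 1.3--1.5]{yyg} are special cases. Below, \emph{locally well-posed} means that a unique solution exists in the stated class, with a common $T$ for each bounded set of data, and that it depends continuously on the data in that set.

\begin{theo}\label{CH}
For $1\le p<\infty$, the CH equation \eqref{ch} is locally well-posed for $u_0\in B^{1+\frac1p}_{p,1}$, with $u\in E^p_T$.
\end{theo}

\begin{theo}\label{N}
For $1\le p<\infty$, the Novikov equation \eqref{nov} is locally well-posed for $u_0\in B^{1+\frac1p}_{p,1}$, with $u\in E^p_T$.
\end{theo}

\begin{theo}\label{2CH}
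For $1\le p<\infty$, the system \eqref{2ch} is locally well-posed for $(u_0,\rho_0-1)\in B^{1+\frac1p}_{p,1}\times B^{\frac1p}_{p,1}$, with $(u,\rho-1)\in E^p_T\times C([0,T];B^{\frac1p}_{p,1})$.
\end{theo}

\begin{rema}
In \cite{yyg} these theorems are derived from two auxiliary criteria for general operators $F$, which take a Lagrangian Lipschitz estimate as a hypothesis. We neither use nor reprove those criteria. Theorem \ref{main} takes their place, and its hypotheses can be read off from the equation.
\end{rema}

Section 2 contains the standard facts that we quote and three short lemmas. Section 3 proves Theorem \ref{main}, and Section 4 specializes it to the three equations.

\section{Preliminaries}

Let $(\Delta_j)_{j\ge-1}$ be the nonhomogeneous Littlewood-Paley blocks, so that $\|f\|_{B^s_{p,1}}=\sum_{j\ge-1}2^{js}\|\Delta_jf\|_{L^p}$. We use only the following textbook facts about Besov spaces.

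\begin{prop}[{\cite[Chapter 2]{book}}]\label{facts}
{\rm(1)} $Y$ is a Banach space with $\|fg\|_Y\le C\|f\|_Y\|g\|_Y$. It embeds in $C_0$, and $C_c^\infty$ is dense in it.

{\rm(2)} $X=\{f\in Y:f'\in Y\}$, with equivalent norm $\|f\|_Y+\|f'\|_Y$. Also $B^2_{1,1}\hookrightarrow W^{2,1}$.

{\rm(3)} The $\Delta_j$ are uniformly bounded on $L^p$, and for each integer $m\ge1$ Bernstein's inequalities hold:
\[
\|(\Delta_jf)^{(m)}\|_{L^p}\le C2^{jm}\|\Delta_jf\|_{L^p}\quad(j\ge-1),\qquad
\|\Delta_jf\|_{L^p}\le C2^{-jm}\|f^{(m)}\|_{L^p}\quad(j\ge0).
\]
\end{prop}

From now on $E$ denotes either $Y$ or $C_0$, and $E^1=\{f\in E:f'\in E\}$ is accordingly $X$ or $C_0^1$. Both $E$ and $E^1$ are algebras. The operators $1\pm\partial:E^1\to E$ are isomorphisms. Indeed, they are injective on bounded functions, and their inverses
\[
(1\pm\partial)^{-1}g=\int_0^\infty e^{-s}g(\cdot\mp s)\ud s
\]
are convolutions with $L^1$ functions, hence bounded on $E$ and then from $E$ to $E^1$.

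The first lemma is the key to the proof. Recall that $D_\zeta=(1+\zeta')^{-1}\partial$.

\begin{lemm}\label{neumann}
There is $\delta=\delta(E)\in(0,1]$ such that the following holds on the ball $\mathcal B_E=\{\zeta:\|\zeta\|_{E^1}\le\delta\}$. We have $\|\zeta'\|_{L^\infty}\le\frac12$, the operators $1\pm D_\zeta:E^1\to E$ are invertible, and the maps
\[
\zeta\mapsto D_\zeta\in\mathcal L(E^1,E),\qquad \zeta\mapsto(1\pm D_\zeta)^{-1}\in\mathcal L(E,E^1)
\]
are bounded and Lipschitz. Moreover $y=\id+\zeta$ is a $C^1$ diffeomorphism of $\R$, and
\begin{equation}\label{conj}
D_\zeta(f\circ y)=f'\circ y,\qquad (1\pm D_\zeta)^{-1}(g\circ y)=\big((1\pm\partial)^{-1}g\big)\circ y
\end{equation}
whenever $f\circ y\in E^1$ and $g\circ y\in E$.
\end{lemm}

\begin{proof}
If $S$ is an isomorphism between Banach spaces, the Neumann series shows that $H\mapsto(S+H)^{-1}$ is well defined, bounded and Lipschitz for $\|H\|\le\frac12\|S^{-1}\|^{-1}$. Apply this first with $S$ the identity of $E$ and $H$ the multiplication by $\zeta'$, whose norm is at most $C\|\zeta\|_{E^1}$. This proves the claim for $D_\zeta$, and in particular $\|D_\zeta-\partial\|\le C\|\zeta\|_{E^1}$. Apply it again with $S=1\pm\partial$ and $H=\pm(D_\zeta-\partial)$ to get the claim for $(1\pm D_\zeta)^{-1}$.

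Shrinking $\delta$ gives $\frac12\le y'\le\frac32$. The first identity in \eqref{conj} is the chain rule. For the second, write $(1\pm D_\zeta)^{-1}(g\circ y)=h\circ y$. Then $h\in C_0^1$, and $h\pm h'=g$ by the first identity.
\end{proof}

The second lemma takes us back to Eulerian coordinates. Its proof is the classical interpolation argument for changes of variable.

\begin{lemm}\label{comp}
The map $(\zeta,f)\mapsto\Phi_\zeta f:=f\circ(\id+\zeta)^{-1}$ is continuous from $\mathcal B_Y\times Y$ to $Y$, and from $\mathcal B_Y\times X$ to $X$.
\end{lemm}

\begin{proof}
Let $m=1$ if $p>1$ and $m=2$ if $p=1$, so that $m>\frac1p$. Uniformly in $\zeta\in\mathcal B_Y$, smooth functions $f\in W^{m,p}$ satisfy
\begin{equation}\label{sob}
\|\Phi_\zeta f\|_{L^p}\le C\|f\|_{L^p},\qquad \|(\Phi_\zeta f)^{(m)}\|_{L^p}\le C\|f^{(m)}\|_{L^p}.
\end{equation}
The first bound is a change of variables. So is the second when $m=1$, because $(\Phi_\zeta f)'=\Phi_\zeta D_\zeta f$. When $p=1$ we have $\|\zeta''\|_{L^1}\le C$, and so
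\[
\|(\Phi_\zeta f)''\|_{L^1}=\|(D_\zeta f)'\|_{L^1}\le2\|f''\|_{L^1}+4\|f'\|_{L^\infty}\|\zeta''\|_{L^1}\le C\|f''\|_{L^1}.
\]
Next, split the sum defining $\|g\|_Y$ at an index $j\ge-1$. Proposition \ref{facts}(3) gives
\begin{equation}\label{split}
\|g\|_Y\le C2^{j/p}\big(\|g\|_{L^p}+2^{-jm}\|g^{(m)}\|_{L^p}\big).
\end{equation}

Let $f\in Y$ and take $g=\Phi_\zeta\Delta_jf$. By \eqref{sob}, \eqref{split} and Bernstein's inequality, $\|\Phi_\zeta\Delta_jf\|_Y\le C2^{j/p}\|\Delta_jf\|_{L^p}$. Since $\sum_j\Delta_jf$ converges uniformly to $f$, summing over $j$ yields
\begin{equation}\label{bdd}
\|\Phi_\zeta f\|_Y\le C\|f\|_Y\qquad(\zeta\in\mathcal B_Y).
\end{equation}

Now let $\zeta_n\to\zeta$ in $\mathcal B_Y$ and $f\in C_c^\infty$, and put $g_n=\Phi_{\zeta_n}f-\Phi_\zeta f$. The $g_n$ are supported in a fixed compact set, and $\|g_n\|_{L^\infty}\le2\|f'\|_{L^\infty}\|\zeta_n-\zeta\|_{L^\infty}$. Hence $g_n\to0$ in $L^p$, while $g_n^{(m)}$ is bounded in $L^p$ by \eqref{sob}. Letting $n\to\infty$ and then $j\to\infty$ in \eqref{split}, we get $g_n\to0$ in $Y$. By \eqref{bdd} and the density of $C_c^\infty$, the map is jointly continuous on $\mathcal B_Y\times Y$. The statement for $X$ follows from $(\Phi_\zeta f)'=\Phi_\zeta D_\zeta f$ and Lemma \ref{neumann}.
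\end{proof}

The last lemma is the method of characteristics for continuous solutions. For $C^1$ solutions, and so for the scalar equations, it is just the chain rule. We write $f\circ y$ for $f(t,y(t,\xi))$.

\begin{lemm}\label{char}
Let $a\in C([0,T];C_0^1)$, and let $y$ be its flow: $y_t=a\circ y$, $y(0,\xi)=\xi$. If $f,g$ are continuous on $[0,T]\times\R$, then $f_t+af_x=g$ in the sense of distributions if and only if $\partial_t(f\circ y)=g\circ y$ pointwise.
\end{lemm}

\begin{proof}
The map $(t,\xi)\mapsto(t,y)$ is a $C^1$ diffeomorphism with Jacobian $J=y_\xi=\exp\int_0^ta_x\circ y\ud s$. As $\phi$ runs over $C_c^1((0,T)\times\R)$, so does $\psi=\phi\circ y$, and
\[
\iint\big[f(\phi_t+a\phi_x+a_x\phi)+g\phi\big]\ud x\ud t
=\iint\big[(f\circ y)(J\psi_t+J_t\psi)+(g\circ y)J\psi\big]\ud\xi\ud t.
\]
Thus the transport equation is equivalent to $\partial_t\big(J\,(f\circ y)\big)=J_t\,(f\circ y)+J\,(g\circ y)$ in distributions. Since $J\,(f\circ y)$ and the right-hand side are continuous, this holds in distributions exactly when it holds pointwise. As $J$ is positive and $C^1$ in $t$, the product rule gives the claim.
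\end{proof}

\section{The proof of the abstract theorem}

\begin{proof}[\textbf{The proof of Theorem \ref{main}}]
For $z=(\zeta,U,V)\in\mathcal B_E\times E^1\times E$, define
\[
\mathcal F(z)=\Big(A(U),\ \sum_\pm(1\pm D_\zeta)^{-1}N_\pm(U,D_\zeta U,V),\ M(U,D_\zeta U,V)\Big)\in Z_E:=E^1\times E^1\times E.
\]
By Lemma \ref{neumann} and the algebra property, $\mathcal F$ is bounded and Lipschitz on bounded subsets of its domain. If $y=\id+\zeta$, $U=u\circ y$ and $V=v\circ y$, then \eqref{conj} gives
\begin{equation}\label{field}
\mathcal F(z)=\big(A(u),\,F(u,v),\,M(u,u_x,v)\big)\circ y.
\end{equation}
All three assertions will follow from the ordinary differential equation
\begin{equation}\label{ode}
\frac{\mathrm dz}{\mathrm dt}=\mathcal F(z),\qquad z(0)=(0,u_0,v_0).
\end{equation}

\textbf{Step 1. Existence.}
Take $E=Y$. The set where $\zeta\in\mathcal B_Y$ and $\|U\|_X+\|V\|_Y\le R+1$ contains the closed ball of radius $\delta$ about $z(0)$. Let $K\ge1$ bound $\|\mathcal F\|_{Z_Y}$ on this set, and put $T=\delta/K$. By the Picard-Lindel\"of theorem, \eqref{ode} has a solution $z\in C^1([0,T];Z_Y)$ which stays in the set. Define
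\[
u=\Phi_\zeta U,\qquad v=\Phi_\zeta V.
\]
By Lemma \ref{comp}, $(u,v)\in C([0,T];X\times Y)$, with initial value $(u_0,v_0)$. The first component of \eqref{ode} says that $y=\id+\zeta$ is the flow of $A(u)$. By \eqref{field} and Lemma \ref{char}, the other two say that $(u,v)$ solves \eqref{abs}. Finally,
\begin{equation}\label{ut}
u_t=F(u,v)-A(u)u_x,
\end{equation}
and the right-hand side is a continuous map from $X\times Y$ to $Y$. Therefore $u\in E^p_T$.

\textbf{Step 2. Uniqueness.}
Take $E=C_0$. Let $(u,v)\in C([0,T'];C_0^1\times C_0)$ solve \eqref{abs}, let $y=\id+\zeta$ be the flow of $a=A(u)$, and put $z=(\zeta,U,V)=(\zeta,u\circ y,v\circ y)$. Since $|y_t|$ is bounded, uniform continuity shows that $g\mapsto g\circ y$ preserves $C([0,T'];C_0)$. The formulas
\[
\zeta=\int_0^ta\circ y\ud s,\qquad \zeta_\xi=\exp\Big(\int_0^ta_x\circ y\ud s\Big)-1,\qquad U_\xi=(1+\zeta_\xi)\,(u_x\circ y)
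\]
then give $z\in C([0,T'];Z_{C_0})$. As $\zeta(0)=0$, we have $\zeta(t)\in\mathcal B_{C_0}$ on some interval $[0,\tau]$. On that interval, Lemma \ref{char} and \eqref{field} give
\[
z(t)=z(0)+\int_0^t\mathcal F(z(s))\ud s
\]
at each point $\xi$. The integrand is continuous with values in $Z_{C_0}$, so the identity also holds in $Z_{C_0}$.

By Gronwall's inequality, two solutions of \eqref{abs} with the same data therefore have the same $z$, and hence coincide, for a short time. By continuity, there is a largest $t_0\le T'$ such that they coincide on $[0,t_0]$. Restarting the argument at $t_0$ shows that $t_0=T'$.

\textbf{Step 3. Continuous dependence.}
For two solutions $z,\bar z$ of \eqref{ode} from Step 1, Gronwall's inequality gives
\[
\sup_{0\le t\le T}\|z(t)-\bar z(t)\|_{Z_Y}\le C\big(\|u_0-\bar u_0\|_X+\|v_0-\bar v_0\|_Y\big).
\]
Hence $z(t)$ is jointly continuous in $(t,u_0,v_0)$. By Lemma \ref{comp} and \eqref{ut}, so is $(u(t),v(t),u_t(t))\in X\times Y\times Y$. Since $[0,T]$ is compact, the continuity in the data is uniform in $t$. This is (3).
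\end{proof}

\section{Applications}

It remains to write each equation in the form \eqref{abs}, using the partial fractions
\[
(1-\partial_x^2)^{-1}=\tfrac12\sum_\pm(1\pm\partial_x)^{-1},\qquad
-\partial_x(1-\partial_x^2)^{-1}=\tfrac12\sum_\pm\pm(1\pm\partial_x)^{-1}.
\]
For a scalar equation we take $M=0$ and $v_0=0$. The solution of Step 1 then has $v=0$, and any solution $u$ of the scalar equation gives a solution $(u,0)$ of \eqref{abs}.

\begin{proof}[\textbf{The proof of Theorem \ref{CH}}]
Apply Theorem \ref{main} with $A=u$ and $N_\pm=\pm\frac12\big(u^2+\frac12u_x^2\big)$.
\end{proof}

\begin{proof}[\textbf{The proof of Theorem \ref{N}}]
Apply Theorem \ref{main} with $A=u^2$ and $N_\pm=\pm\frac12\big(u^3+\frac32uu_x^2\big)-\frac14u_x^3$.
\end{proof}

\begin{proof}[\textbf{The proof of Theorem \ref{2CH}}]
Put $v=\rho-1$. Since $\partial_x(1-\partial_x^2)^{-1}$ annihilates constants, \eqref{2ch} is \eqref{abs} with
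\[
A=u,\qquad N_\pm=\pm\tfrac12\big(u^2+\tfrac12u_x^2+\tfrac12v^2+v\big),\qquad M=-u_x(1+v),
\]
and Theorem \ref{main} applies.
\end{proof}

\end{document}
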